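\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\title{Universal moduli of continuity for fully nonlinear elliptic equations with triangular measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that viscosity solutions of $F(X,D^2u)=f\in L^n$ have the modulus of continuity $t(\log\frac1t)^{\frac{n-1}{n}}$ under a condition that allows $F$ to be merely measurable in all $n$ variables. No convexity is assumed, and the modulus is optimal for every uniformly elliptic operator. The condition is triangular: for $2\le k\le n-1$, the restriction of $F$ to the leading $k\times k$ block of the Hessian may depend arbitrarily on the first $\max\{2,k-1\}$ variables, and the last row is unrestricted. A small mean deviation from this pattern is allowed, in coordinates that may change from ball to ball. We also show that the pattern is exact: if any one block is given one more variable, there is no Log-Lipschitz estimate, even when $f=0$.
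\end{abstract}

\section{Introduction}

Our aim is to determine how rough the coefficients of
\begin{equation}\label{eq}
F(X,D^2u)=f(X)\quad\text{in }B_1\subset\R^n,\qquad n\ge2,
\end{equation}
can be if solutions are to keep the optimal modulus of continuity associated with the critical space $f\in L^n$.

All operators in this paper are measurable in $X$, satisfy $F(X,0)=0$, and are $(\lambda,\Lambda)$-elliptic:
$$
\M^-(M-N)\le F(X,M)-F(X,N)\le\M^+(M-N),\qquad M,N\in\Sy(n).
$$
Here $\M^\pm$ are the Pucci operators with constants $\lambda,\Lambda$. Constants depending only on $n,\lambda,\Lambda$ are called \textit{universal}.

Caffarelli \cite{C} developed the regularity theory of \eqref{eq} when $F(X,\cdot)$ is close, at small scales, to an operator with constant coefficients. Under a smallness condition of this type, Teixeira \cite{T} proved the Log-Lipschitz estimate
\begin{equation}\label{old}
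|u(X)-u(Y)|\le C\left\{\|u\|_{L^\infty}+\|f\|_{L^n}\right\}r\log\tfrac1r,\qquad r=|X-Y|.
\end{equation}
Daskalopoulos, Kuusi and Mingione \cite{DKM} obtained pointwise potential estimates, and BMO and VMO bounds for $Du$, when the coefficients have small mean oscillation in all variables. No hypothesis is needed for $C^{1,\alpha}$ estimates in the plane \cite{Ni}. For $n\ge3$ some hypothesis is necessary, by an example of Safonov \cite{Sa}.

For strong solutions of \emph{linear} equations, there is a $W^{2,p}$ theory with partly measurable coefficients. Kim and Krylov \cite{KK} allowed one measurable variable, and Krylov \cite{K09} let its direction depend on the ball. Dong and Krylov \cite{DK} allowed two variables when $p$ is close to $2$, and Dong \cite{D} introduced hierarchical patterns of dependence. Hessian estimates of this kind are not available for nonconvex operators. For $p=n\ge3$ they already fail for linear operators with two measurable variables; see \cite{DK}.

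To describe our result, identify $\Sy(k)$ with the matrices in $\Sy(n)$ that vanish outside the leading $k\times k$ block. We call $F$ \textit{triangular} if
\begin{equation}\label{tri}
\begin{gathered}
\text{for }2\le k\le n-1\text{ and }N\in\Sy(k),\\
F(X,N)\text{ depends only on }x_1,\dots,x_{\max\{2,k-1\}}.
\end{gathered}
\end{equation}
For a linear operator, this says that $a_{ij}$, with $k=\max\{i,j\}$, may be an arbitrary measurable function of
\begin{itemize}
\item $x_1,x_2$, if $k\le3$ and $k<n$;
\item $x_1,\dots,x_{k-1}$, if $3\le k<n$;
\item all the variables, if $k=n$.
\end{itemize}
A nonlinear example is any uniformly elliptic operator $F_0(D^2u)+H(X,Du_{x_n})$ with $H(X,0)=0$, whatever the dependence of $H$ on $X$.

In Theorem \ref{main} we assume only that, on each small ball, $F$ is close in the mean to a triangular operator in some orthonormal frame. We then prove
\begin{equation}\label{new}
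|u(X)-u(Y)|\le C\left\{\|u\|_{L^\infty(B_1)}+\|f\|_{L^n(B_1)}\right\}r\left(\log\tfrac1r\right)^{\frac{n-1}{n}}.
\end{equation}
This improves both the hypothesis and the conclusion of \eqref{old}. The modulus in \eqref{new} is the Brezis--Wainger modulus of $W^{2,n}$ functions \cite{BW}, and it cannot be improved for any $F$. For coefficients of small mean oscillation it can be extracted from the decay estimate in \cite{DKM}, so the main novelty is the class of operators. Theorem \ref{sharp} shows that this class is the right one: among nested conditions of the form \eqref{tri}, a Log-Lipschitz estimate holds if and only if each block depends on at most the variables listed there.

Under \eqref{tri} the equation cannot be differentiated in any direction, and blow-up limits need not solve a constant coefficient equation. We show instead that, for a blow-up limit $u$, each function $u(x,y)-u(x,z)$ with $x\in\R^k$ satisfies Pucci's inequalities in the doubled variables. Krylov's boundary estimate \cite{K83} then gives a Liouville theorem. Doubling a variable to turn an interior gradient estimate into a boundary estimate is an idea of Kruzhkov \cite{Kr}. Our induction on $k$ selects contact points with bounded Hessians, in the spirit of Caffarelli and Souganidis \cite{CS}. The counterexample combines staircase laminates \cite{AFS} with a failure of comparison of the kind discovered by Nadirashvili \cite{Na}.

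Throughout, $p=n-\varepsilon\in(n/2,n)$, where $\varepsilon$ is the universal constant of Escauriaza \cite{Es}. We do not need its value; for the optimal range see \cite{CTW,HW}. Solutions are $L^p$-viscosity solutions in the sense of \cite{CCKS}. When $f\in L^n$, these are the same as $L^n$-viscosity solutions \cite{CKSS}.

\section{Compactness and doubling of variables}\label{s2}

We write $M[\zeta]=M\zeta\cdot\zeta$, and $\|M\|$ is the operator norm. The class $S$ consists of the continuous viscosity solutions of $\M^-(D^2u)\le0\le\M^+(D^2u)$. Besides the Harnack inequality for $S$ \cite{CC}, we use the following known facts.

\begin{itemize}
\item[(A)] If $B$ is a ball, $p\le s<\infty$ and $0\le g\in L^s(B)$, there is $\psi\in W^{2,s}_{\rm loc}(B)\cap C(\overline B)$ with $\M^+(D^2\psi)=-g$ a.e. and $\|\psi\|_{L^\infty}\le C(B)\|g\|_{L^p}$. In the plane this holds with an exponent $p_2<2$ in place of $p$. See \cite{Es} and \cite[Section 3]{CCKS}.

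\item[(B)] Solutions in $B$ with $\|u\|_{L^\inf ty}+\|f\|_{L^p}$ bounded are locally equicontinuous, and their limits as $\|f\|_{L^p}\to0$ belong to $S$. Moreover, let $B'\Subset B$. For every $X\in B'$ outside a set of measure at most $CT^{-\delta}$, there is an affine $\ell$ with $|u-\ell|\le T|\cdot-X|^2$ in $B$. Here $\delta>0$ is universal and $C$ is uniform over the family. See \cite[Chapters 4 and 7]{CC} and \cite{Es}.

\item[(C)] Solutions, and members of $S$, have a second order Taylor expansion at almost every point. Solutions satisfy their equation almost everywhere. See \cite[Section 3]{CCKS}.

\item[(D)] If $W\in S$ in the half ball $B_1\cap\{x_n>0\}$ vanishes continuously on the flat boundary, then $|W-cx_n|\le C\|W\|_{L^\infty}|X|^{1+\alpha_0}$ for some $c\in\R$, with $C$ and $\alpha_0>0$ universal. See \cite{K83} and \cite[Lemma 3.1]{SS}.
\end{itemize}

For $2\le k\le n-1$, a \textit{$k$-model} is a $(\lambda,\Lambda)$-elliptic operator $G\colon\R^n\times\Sy(k)\to\R$ whose restriction to $\Sy(i)$ depends only on $x_1,\dots,x_{\max\{2,i-1\}}$, for each $2\le i\le k$.

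Two sequences $v_j,w_j$ are \textit{$k$-matched} in a ball $B$ if they solve
$$
F_j^1(X,D^2v_j)=f_j^1,\qquad F_j^2(X,D^2w_j)=f_j^2,\qquad f_j^i\to0\text{ in }L^p(B),
$$
and there are $k$-models $G_j$ such that $F_j^i(\cdot,N)-G_j(\cdot,N)\to0$ in $L^1(B)$ for $i=1,2$ and every $N\in\Sy(k)$. For $k=1$ the last requirement is dropped. Thus $k$-matched sequences are $(k-1)$-matched. Since the operators are uniformly Lipschitz in $N$, for each fixed $R$ we have
\begin{equation}\label{beta}
\beta_j^R(X):=\max_{i=1,2}\ \sup_{N\in\Sy(k),\,\|N\|\le R}|F_j^i(X,N)-G_j(X,N)|\to0\quad\text{in }L^p(B).
\end{equation}

Our first lemma isolates what is special about two variables.

\begin{lemma}\label{planar}
Let $v_j,w_j$ be $2$-matched in $B$, with locally uniform limits $v,w$. Given a disc $D\subset\R^2$ and $g\in C^\infty(\overline D)$, there is $\chi\in C(\overline D)$, equal to $g$ on $\partial D$, such that $v-\chi$ and $w-\chi$ belong to $S$ in $B\cap(D\times\R^{n-2})$.
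\end{lemma}

\begin{proof}
Write $x=(x_1,x_2)$, and let $N^\circ$ be the trace-free part of $N\in\Sy(2)$. By ellipticity, the equation $G_j(x,N)=0$ can be written as $\tr N=T_j(x,N^\circ)$. Here $T_j(x,0)=0$, and $T_j(x,\cdot)$ has Lipschitz constant $\sqrt2\,\kappa$ for the Frobenius norm, where $\kappa=\frac{\Lambda-\lambda}{\Lambda+\lambda}$. The Miranda--Talenti inequality \cite{Ta} gives $2\int_D|(D^2\psi)^\circ|^2\le\int_D(\Delta\psi)^2$ for $\psi\in W^{2,2}\cap W_0^{1,2}$. Hence
$$
h\mapsto T_j\big(x,(D^2g+D^2\Delta^{-1}h)^\circ\big)-\Delta g
$$
is a $\kappa$-contraction of $L^2(D)$. So $G_j=0$ has solutions with boundary values $g$ that are bounded in $W^{2,2}(D)$.

Smoothing them and passing to a subsequence, we obtain $\chi_j\in C^\infty(\overline D)$, bounded in $W^{2,2}(D)$, with $G_j(x,D^2\chi_j)\to0$ in $L^2(D)$. They converge uniformly to a function $\chi$ equal to $g$ on $\partial D$.

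Choose $R_j\to\infty$ so slowly that $\beta_j^{R_j}\to0$ in $L^p(B)$. Then
$$
|F_j^1(X,D^2\chi_j)|\le a_j(x)+\beta_j^{R_j}(X),
$$
where
$$
a_j:=|G_j(x,D^2\chi_j)|+C\|D^2\chi_j\|\,1_{\{\|D^2\chi_j\|>R_j\}}.
$$
Each $a_j$ is bounded, and $a_j\to0$ in $L^{p_2}(D)$ because $p_2<2$. By (A) there are $\psi_j\in W^{2,n}_{\rm loc}(D)$ and $\Psi_j\in W^{2,p}_{\rm loc}(B)$, tending uniformly to zero, with
$$
\M^+(D^2\psi_j)=-a_j,\qquad \M^+(D^2\Psi_j)=-\beta_j^{R_j}-|f_j^1|.
$$

Suppose that $\phi\in C^2$ and that $v-\chi-\phi$ has a strict local maximum, near which $\M^+(D^2\phi)\le-\sigma<0$. Put $\phi_j=\phi+\chi_j+\psi_j+\Psi_j$. For large $j$, the function $v_j-\phi_j$ has a local maximum nearby, while $F_j^1(X,D^2\phi_j)\le f_j^1-\sigma$ a.e. there. This is impossible. The opposite inequality, and the statement for $w$, are proved in the same way.
\end{proof}

We also need a piece of linear algebra.

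\begin{lemma}\label{alg}
Let $A,A'\in\Sy(n)$, and set $Q[x,y,z]=A[x,y]-A'[x,z]$ for $x\in\R^k$ and $y,z\in\R^{n-k}$. If $Q\le2I$, there is $N\in\Sy(k)$ with $A-3I\le N\le A'+2I$. If moreover
\begin{equation}\label{gap}
\M^-(A'-N)\le\M^+(A-N)+1,
\end{equation}
then $Q\ge-CI$ with $C$ universal.
\end{lemma}

\begin{proof}
Since $A[0,y]\le2|y|^2$, the formula $N[x]=\sup_y(A[x,y]-3|y|^2)$ defines a quadratic form on $\R^k$. The two bounds on $N$ follow from this definition and from $Q\le2I$. The matrices $P=N+3I-A$ and $P'=A'+2I-N$ are nonnegative, and \eqref{gap} gives $\lambda\tr(P+P')\le5n\Lambda+1$. Thus $A-N$ and $A'-N$ are universally bounded. Finally, $Q[x,y,z]=(A-N)[x,y]-(A'-N)[x,z]$.
\end{proof}

We come to the central lemma of the paper.

\begin{lemma}[Doubling Lemma]\label{double}
Let $1\le k\le n-1$, and let $v_j,w_j$ be $k$-matched in $B$, with locally uniform limits $v,w$. Then
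$$
W(x,y,z):=v(x,y)-w(x,z),\qquad x\in\R^k,\quad y,z\in\R^{n-k},
$$
belongs, where it is defined, to the Pucci class $S_*$ with ellipticity constants $1$ and $\Lambda_*$. The constant $\Lambda_*$ is universal.
\end{lemma}

\begin{proof}
It suffices to find a universal $C_*\ge1$ with the following property: if a quadratic polynomial $\phi$ touches $W$ locally from above and $L>0$, then
\begin{equation}\label{H}
D^2\phi\le LI\quad\Longrightarrow\quad D^2\phi\ge-C_*LI.
\end{equation}
Indeed, \eqref{H} implies $\M^+_{1,2nC_*}(D^2\phi)\ge0$, and the other Pucci inequality follows by exchanging $v$ and $w$. Dividing $v_j,w_j$ by $L$, we may take $L=1$.

\smallskip
\textit{Step 1: the cases $k=1,2$.} The conclusion of Lemma \ref{planar} also holds for $k=1$, with $D$ an interval and $\chi$ affine, because $v,w\in S$. It survives translations of $v$ and $w$ that agree in $x$, and subtraction of affine functions. So we may assume that $v(0)=w(0)=0$, that $\phi$ is homogeneous, and that
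$$
v(x,y)-w(x,z)\le\phi\le|x|^2+|y|^2+|z|^2\qquad\text{for }|x|,|y|,|z|\le\rho.
$$
Put $m(x)=\min_{|z|\le\rho}\big(w(x,z)+2|z|^2\big)$. Then $v(x,y)-2|y|^2\le m(x)+|x|^2$.

At $x=0$, neither the minimum defining $m$ nor $\max_{|y|\le\rho}(v(x,y)-2|y|^2)$ is attained on the sphere of radius $\rho$. By continuity the same holds for $|x|\le r$, for some $r<\rho$. Take $D=\{|x|<r\}$, a smooth $g$ with $|g-m|\le r^2$ on $\partial D$, and the corresponding $\chi$.

Fix a universal $C_0$ with $\M^+\big(D^2(2|y|^2-C_0|x|^2)\big)<0$. Since $v-\chi\in S$, the function $v-\chi-2|y|^2+C_0|x|^2$ has no local maximum in $D\times\{|y|<\rho\}$. Its maximum over the closure is therefore attained where $|x|=r$, and is at most $(C_0+2)r^2$. Likewise $w-\chi+2|z|^2-C_0|x|^2\ge-(C_0+1)r^2$.

With $C=C_0+4$, the functions $Cr^2-(v-\chi)$ and $Cr^2+(w-\chi)$ are thus nonnegative members of $S$ in $B_r$. Their values at the origin add up to $2Cr^2$. By the Harnack inequality both are at most $C'r^2$ in $B_{r/2}$. Hence $\phi\ge W\ge-2C'r^2$ for $|(x,y,z)|<r/2$, and \eqref{H} follows.

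\smallskip
From now on $k\ge3$, and we assume the lemma for $k-1$. Put $d=2n-k+1$. Until Step 4 we use the splitting $Z=(x,y,z)\in\R^d$ with $x\in\R^{k-1}$, and we write $V(Z)=v(x,y)-w(x,z)$. The functions $V_j$ are defined in the same way. Thus $W$ is the restriction of $V$ to the hyperplane $\{y_1=z_1\}$.

\smallskip
\textit{Step 2: an approximate Harnack inequality.} There is a universal $C_1$ such that each $T\ge1$ admits an $\eta_0>0$ with the following property. Let $\tilde v,\tilde w$ be solutions in $B_1$, bounded by $4T$, whose right-hand sides have $L^p$ norm at most $\eta_0$. Assume that the deviation \eqref{beta} of their operators from a common $(k-1)$-model, with $R=1/\eta_0$, has $L^1$ norm at most $\eta_0$. Put $\tilde V=\tilde v(x,y)-\tilde w(x,z)$. Then for every affine $\ell$,
\begin{equation}\label{har}
\tilde V\le\ell+1\text{ in }B_1,\quad \tilde V(0)=\ell(0)\qquad\Longrightarrow\qquad \tilde V\ge\ell-C_1\text{ in }B_{1/2}.
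\end{equation}
Indeed, counterexamples with $\eta_0\to0$ form $(k-1)$-matched sequences, and the corresponding $\ell$ are bounded. By (B) and the induction hypothesis, a subsequence of the functions $1+\ell-\tilde V$ converges locally uniformly to a nonnegative member of $S_*$ that equals $1$ at the origin. This is a contradiction if $C_1$ exceeds the Harnack constant of $S_*$.

\smallskip
\textit{Step 3: a good contact point.} Let $\phi$ touch $W$ from above at $Z_0\in\{y_1=z_1\}$, with $D^2\phi\le I$. Let $\pi$ be the projection that forgets $z_1$, and set
$$
\psi(Z)=\phi(\pi Z)+\tfrac12|\pi Z-\pi Z_0|^2+K_0(y_1-z_1)^2.
$$
Fix a small closed ball $\mathcal B$ centered at $Z_0$. For $K_0$ large, $\max_{\partial\mathcal B}(V-\psi)<0=(V-\psi)(Z_0)$. So there is $\sigma>0$ such that, for large $j$ and every $b\in\R^d$ with $|b|\le\sigma$, the function $V_j-\psi-b\cdot Z$ attains its maximum over $\mathcal B$ at a point $Z_b$ with $\operatorname{dist}(Z_b,\partial\mathcal B)\ge\sigma$. Put $K=1+\|D^2\psi\|$. After shrinking $B$ slightly, we may assume that $v_j,w_j$ are uniformly bounded.

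Given $T\ge1$, take $\eta_0$ from Step 2, put $R=K/\eta_0+2T+3$, and let $\eta\le1/4$ be a small multiple of $\eta_0$. Call $X$ \textit{good for $v_j$} if:
\begin{itemize}
\item[(i)] $|v_j-\ell|\le T|\cdot-X|^2$ in $B$ for some affine $\ell$;
\item[(ii)] $\beta_j^R+|f_j^1|\le\eta$ at $X$, and the maximal function of $(\beta_j^R+|f_j^1|)^p\,1_B$ is at most $\eta^p$ at $X$;
\item[(iii)] $v_j$ is twice differentiable at $X$ and satisfies its equation there.
\end{itemize}
Define goodness for $w_j$ likewise. Call $Z$ good if $(x,y)$ is good for $v_j$ and $(x,z)$ is good for $w_j$. By (B), (C), \eqref{beta} and the maximal inequality, the points of $\mathcal B$ that are not good lie in an open set $\mathcal O_j\subset\R^d$ with
\begin{equation}\label{bad}
|\mathcal O_j|\le CT^{-\delta}+o(1)\qquad\text{as }j\to\infty,
\end{equation}
where $C$ does not depend on $T$. We claim that some $Z_b$ is good, if first $T$ and then $j$ are large.

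Suppose not, and put $r_b=\operatorname{dist}(Z_b,\R^d\setminus\mathcal O_j)>0$. Since $B_{r_b}(Z_b)\subset\mathcal O_j$, \eqref{bad} gives $r_b<\sigma$. So there is a good point of $\mathcal B$ at distance $r=r_b$ from $Z_b=(x_b,y_b,z_b)$. Let $\ell_1,\ell_2$ be the affine functions given by (i) at that point, and set
$$
\tilde v(X)=\frac{(v_j-\ell_1)((x_b,y_b)+rX)}{Kr^2},\qquad
\tilde w(X)=\frac{(w_j-\ell_2)((x_b,z_b)+rX)}{Kr^2}.
$$
The two centers share their first $k-1$ coordinates, so the two rescalings of $G_j$ agree on $\Sy(k-1)$. By (i) and (ii), the pair $\tilde v,\tilde w$ satisfies the assumptions of Step 2. The maximality of $Z_b$ supplies the hypothesis of \eqref{har}. Scaling back, we find that
$$
\Phi:=V_j-\psi-b\cdot Z-\max_{\mathcal B}(V_j-\psi-b\cdot Z)
$$
satisfies $-(C_1+1)Kr^2\le\Phi\le0$ in $B_{r/2}(Z_b)$.

Now suppose $Z_{b'}\in B_{r/4}(Z_b)$ with $b'\ne b$. We have $\Phi(Z)\le(b'-b)\cdot(Z-Z_{b'})$ in $\mathcal B$. Taking $Z=Z_{b'}-\frac r4\frac{b'-b}{|b'-b|}$ gives
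$$
|b'-b|\le4(C_1+1)Kr_b.
$$
By Vitali's lemma, there are disjoint balls $B_{r_{b_i}/20}(Z_{b_i})\subset\mathcal O_j$ whose fivefold enlargements contain every $Z_b$. The balls with centers $b_i$ and radii $4(C_1+1)Kr_{b_i}$ therefore cover $\{|b|\le\sigma\}$, and $\sigma^d\le CK^d|\mathcal O_j|$. Since $\sigma$ and $K$ do not depend on $T$, this contradicts \eqref{bad}. The claim is proved.

\smallskip
\textit{Step 4: conclusion.} At a good $Z_b$, let $A=D^2v_j(X)$ and $A'=D^2w_j(X')$, where $X=(x_b,y_b)$ and $X'=(x_b,z_b)$. Then $\|A\|,\|A'\|\le2T$. Restricting the inequality $D^2V_j(Z_b)\le D^2\psi$ to $\{y_1=z_1\}$, we see that the form $Q$ of Lemma \ref{alg} satisfies $Q\le D^2\phi+I\le2I$.

The matrix $N\in\Sy(k)$ given by that lemma has $\|N\|\le2T+3\le R$. Also $G_j(X,N)=G_j(X',N)$, because $X$ and $X'$ share their first $k-1$ coordinates. Hence
\begin{align*}
\M^-(A'-N)-\M^+(A-N)
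&\le\big[f_j^2(X')-F_j^2(X',N)\big]-\big[f_j^1(X)-F_j^1(X,N)\big]\\
&\le2\eta\le1.
\end{align*}
Lemma \ref{alg} now gives $D^2\phi+I\ge Q\ge-CI$, which is \eqref{H}.
\end{proof}

\section{Optimal Log-Lipschitz estimates}\label{s3}

For $n\ge3$, we measure the distance from $F$ to the triangular class on a ball $B$ by
\begin{equation}\label{theta}
\Theta(B):=\inf\ \sup_{0\ne N\in\Sy(n-1)}\frac1{|B|}\int_B\frac{|F(X,N)-G(X,N)|}{\|N\|}\,dX.
\end{equation}
The infimum is over all orthonormal coordinate systems and all $(n-1)$-models $G$. For $n=2$ we put $\Theta=0$. This quantity is invariant under the natural rescalings of \eqref{eq}. Taking $G$ independent of $X$ shows that it is controlled by the oscillations used in \cite{C,T,DKM}.

Fix $\alpha>0$ smaller than the exponent in (D) for the class $S_*$, in every dimension up to $n+1$. Write
$$
E(r)=\inf_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(B_r)}.
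$$

\begin{lemma}\label{key}
There are a universal integer $m\ge1$ and a universal $\vartheta_0>0$ with the following property. Suppose $F(X,D^2u)=f$ in $B_{2^m}$, with
$$
\Theta(B_{2^m})\le\vartheta_0,\qquad\|f\|_{L^p(B_{2^m})}\le\vartheta_0,\qquad E(2^i)\le2^{i(1+\alpha)}\quad\text{for }0\le i\le m.
$$
Then $E(1/2)\le2^{-(1+\alpha)}$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j$ with $m=j$ and $\vartheta_0=2^{-nj}/j$. Rotate coordinates so that \eqref{theta} is nearly attained in the standard frame, and subtract the best affine approximation in $B_1$. Comparing the best approximations on consecutive dyadic balls gives $|u_j|\le C(1+|X|)^{1+\alpha}$ in $B_{2^j}$. By (B), a subsequence converges locally uniformly to some $u\in S$ in $\R^n$ with the same growth. The sequence is $(n-1)$-matched with itself in every ball. By Lemma \ref{double},
$$
W_k(x,y,z)=u(x,y)-u(x,z)\in S_*,\qquad x\in\R^k,\quad 1\le k\le n-1.
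$$

We show that $u$ is affine. Suppose that, after subtraction of a linear function, $u$ depends only on $x_1,\dots,x_{k+1}$; this is trivially true for $k=n-1$. Then $W_k$ is a function of $(x,y_1,z_1)$, belongs to $S_*$ in these variables, and vanishes on $\{y_1=z_1\}$. Apply (D) in half balls whose radii tend to infinity. By the growth bound and the choice of $\alpha$, we get $W_k=c(y_1-z_1)$. So $u-cx_{k+1}$ depends only on $x_1,\dots,x_k$.

By downward induction, $u$ is a linear function plus a function of $x_1$. The latter belongs to $S$ and is therefore affine. Thus $E(1/2)\to0$ along the subsequence, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $u$ be a viscosity solution of \eqref{eq} with $f\in L^p(B_1)$, and let $0<r_0\le1/4$. Assume that
$$
\Theta(B_r(Y))\le\vartheta_0\qquad\text{for all }Y\in B_{1/2}\text{ and }r\le r_0,
$$
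where $\vartheta_0$ is the universal constant of Lemma \ref{key}. Then, for $X,Y\in B_{1/2}$ with $0<r=|X-Y|\le1/2$,
\begin{equation}\label{pot}
|u(X)-u(Y)|\le Cr\left\{\|u\|_{L^\infty(B_1)}+\int_r^{1/2}\Big(t^{-n}\int_{B_t(Y)}|f|^p\Big)^{1/p}dt\right\}.
\end{equation}
If $f\in L^n(B_1)$, then
$$
|u(X)-u(Y)|\le C\left\{\|u\|_{L^\infty(B_1)}+\|f\|_{L^n(B_1)}\right\}r\left(\log\tfrac1r\right)^{\frac{n-1}{n}}.
$$
The constant $C$ depends only on $n,\lambda,\Lambda$ and $r_0$.
\end{theorem}

\begin{proof}
Center all balls at $Y$, and set
$$
r_i=2^{-i}r_0,\qquad E_i=\frac{E(r_i)}{r_i},\qquad\varphi_i=r_i\Big(r_i^{-n}\int_{B_{r_i}}|f|^p\Big)^{1/p}.
$$
For $i\ge m$, let
$$
\Xi=\max\Big\{\max_{0\le l\le m}2^{-l\alpha}E_{i-l},\ C\varphi_{i-m}\Big\}.
$$
If $C$ is a large universal constant and $\Xi>0$, Lemma \ref{key} applies to $u(Y+r_i\,\cdot)/(r_i\Xi)$ and gives $E_{i+1}\le2^{-\alpha}\Xi$. This inequality is trivial if $\Xi=0$. By induction,
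\begin{equation}\label{decay}
E_i\le C2^{-i\alpha}\Big(\|u\|_{L^\infty}+\max_{l\le i}2^{l\alpha}\varphi_l\Big).
\end{equation}
Summing, we get $\sum_{l\le i}E_l\le C\big(\|u\|_{L^\infty}+\sum_{l\le i}\varphi_l\big)$.

The slopes $\mathbf b_i$ of the best affine approximations satisfy $|\mathbf b_0|\le C\|u\|_{L^\infty}$ and $|\mathbf b_{i+1}-\mathbf b_i|\le CE_i$. So for $r_{i+1}<r\le r_i$,
\begin{equation}\label{sum}
|u(X)-u(Y)|\le|\mathbf b_i|r+2r_iE_i\le Cr\Big(\|u\|_{L^\infty}+\sum_{l\le i}\varphi_l\Big).
\end{equation}
Each $\varphi_l$ is bounded by a constant times the integral in \eqref{pot} over $[r_l,2r_l]$. This proves \eqref{pot} for $r\le r_0$. For $r>r_0$ both estimates are trivial.

Now let $f\in L^n$, and put $c_i=\|f\|_{L^n(B_{r_i}\setminus B_{r_{i+1}})}$. H\"older's inequality on each annulus gives
$$
\varphi_l^p\le C\sum_{i\ge l}2^{-(i-l)(n-p)}c_i^p.
$$
Since $p<n$, Young's convolution inequality in $\ell^{n/p}$ yields $\sum_l\varphi_l^n\le C\|f\|_{L^n}^n$. Therefore $\sum_{l\le i}\varphi_l\le C(i+1)^{\frac{n-1}{n}}\|f\|_{L^n}$, and \eqref{sum} completes the proof.
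\end{proof}

We close the section with some remarks.

\begin{remark}
The modulus is optimal for \emph{every} $F$. Take a smooth $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For small $r$ put $L=\log\frac1r$ and $u=x_1\zeta\big(L^{-1}\log\frac1{|X|}\big)$. Then $\|u\|_{L^\infty(B_1)}\le C/L$. The Hessian vanishes in $B_r$ and is bounded by $C/(L|X|)$ elsewhere. So $f:=F(X,D^2u)$ satisfies $\|f\|_{L^n}\le CL^{-\frac{n-1}{n}}$, while $u(re_1)-u(0)=r$.
\end{remark}

\begin{remark}
The other integrability regimes are covered under the same hypothesis. If $f\in L^q$ with $p\le q<n$, then \eqref{pot} gives $u\in C^{0,2-n/q}$. It gives the modulus $t\log\frac1t$ as soon as $\int_{B_t(Y)}|f|^p\le Ct^{n-p}$, in particular when $f$ is in weak $L^n$. If $q>n$, then \eqref{decay} gives $u\in C^{1,\nu}_{\rm loc}(B_{1/2})$ with $\nu=\min\{1-n/q,\alpha\}$.
\end{remark}

\begin{remark}
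In dimension three, the theorem applies to any linear operator whose matrix takes two values $A_0,A_1$, on arbitrary measurable sets. Let $t$ be the middle eigenvalue of $A_0^{-1}A_1$. Then $A_1-tA_0=e\otimes g+g\otimes e$ for some unit vector $e$ and some vector $g$. Multiply the equation by $t$ where the matrix is $A_0$. The resulting operator is triangular in a frame with $e_3=e$.
\end{remark}

\section{Optimality of the triangular condition}\label{s4}

We now show that no block in \eqref{tri} can be given a further variable. The obstruction is a failure of comparison in $\R^3$, which we construct first.

Let $H\ge3$ and $s>0$. A pair $(A,\tilde A)\in\Sy(3)^2$ is \textit{$H$-admissible at level $s$} if
$$
\|A\|,\|\tilde A\|<Hs,\qquad A_{33}>s/H,\qquad\tilde A[\omega]<-s\ \text{ for some unit }\omega\perp e_3.
$$
It is \textit{$H$-terminal at level $s$} if, in addition, $\tilde A-A$ has an eigenvalue less than $-s$. These are open conditions. A function is \textit{piecewise quadratic} in an open set $U$ if it is quadratic on each of countably many disjoint open sets that fill $U$ up to a null set.

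\begin{lemma}\label{stair}
For each $H\ge3$ there is $H'\ge H$ with the following property. Let $(A,\tilde A)$ be $H$-admissible at level $s$, let $U\subset\R^3$ be bounded and open, and let $\epsilon>0$. There are $\chi_m,\tilde\chi_m\in C^{1,1}(\R^3)$, vanishing outside $U$, bounded by $\epsilon$, and converging uniformly to $\chi,\tilde\chi$, such that:
\begin{itemize}
\item[(a)] at almost every point of $U$, the pair $(A+D^2\chi_m,\tilde A+D^2\tilde\chi_m)$ is $H'$-admissible at some level $\ge s$;
\item[(b)] $\chi,\tilde\chi$ are piecewise quadratic in $U$, and on each piece $(A+D^2\chi,\tilde A+D^2\tilde\chi)$ is $H'$-terminal at some level $\ge s$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the standard lamination lemma for Hessians; see \cite[Lemma 2.1]{AFS}, applied on balls exhausting the domain. Given $\nu\ne0$, $q>0$ and $\epsilon'>0$, it provides a piecewise quadratic $\varphi\in C^{1,1}$, vanishing outside a prescribed bounded open set, with $|\varphi|\le\epsilon'$ and the following Hessian. On a fraction $1/(1+q)$ of the set, the \textit{main part}, $D^2\varphi$ is $\epsilon'$-close to $q\,\nu\otimes\nu$. On the rest, the \textit{side part}, it is $\epsilon'$-close to $-\nu\otimes\nu$. A \textit{splitting} with parameters $(\nu,q,a,d)$ adds $a\varphi$ to the first function and $(a+d)\varphi$ to the second.

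By scaling and a rotation about $e_3$, assume $s=1$ and $\omega=e_2$. Put $d_0=2H+1$, and let $\tau=\tau(H)$ be large. A \textit{round} consists of three splittings, each after the first being performed on the pieces of the preceding main part:
$$
\begin{array}{c|cccc}
&\nu&q&a&d\\ \hline
1&e_1+e_3&\tau&1/(2H)&d_0\\
2&e_3&\tau&\tau/(2H)&2d_0\\
3&e_1&1&-\tau^2/(2H)&(\tau+1)d_0
\end{array}
$$
We compute with $\epsilon'=0$. All the inequalities are strict, so they persist for small $\epsilon'$.

The three directions are orthogonal to $e_2$, so the $(2,2)$ entry of the second matrix stays below $-1$. On each side part, the $(3,3)$ entry of the first matrix exceeds $1/(2H)$. On the three side parts, evaluate the second matrix minus the first at $e_3$, $(e_3-e_1)/\sqrt2$ and $e_1$, respectively. In each case the value is less than $2H-d_0=-1$. So all side parts are $H'$-terminal at level $1$, for some $H'=H'(H,\tau)\ge H$.

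On the last main part, both matrices equal
$$
\frac{\tau^2}{2H}(e_3\otimes e_3-e_1\otimes e_1)+O(H\tau).
$$
For large $\tau$, this pair is $H$-admissible at level $\tau^2/(4H)\ge1$, with $\omega=e_1$. This part occupies at most half of $U$.

Repeat the round on each of its pieces, and continue in this way, keeping the perturbations of round $m$ below $2^{-m}\epsilon$. Let $\chi_m,\tilde\chi_m$ be the functions obtained after $m$ rounds. Terminal pieces are never modified again, and they fill $U$ up to a null set.
\end{proof}

\begin{theorem}\label{sharp}
Let $n\ge3$, and let $d(2)\le\dots\le d(n-1)$ be integers in $[0,n]$. Consider the uniformly elliptic operators on $\R^n\times\Sy(n)$ such that $F(X,N)$ depends only on $x_1,\dots,x_{d(k)}$ whenever $N\in\Sy(k)$, $2\le k\le n-1$.

If $d(k)\le\max\{2,k-1\}$ for every $k$, their viscosity solutions satisfy \eqref{new}. Otherwise, for suitable ellipticity constants, there is no interior Log-Lipschitz estimate in this class, even for $f=0$.
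\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{main} with $\Theta=0$. For $n=3$, the second concerns unrestricted coefficients and is Safonov's theorem \cite{Sa}.

For $n\ge4$, monotonicity of $d$ gives some $3\le k\le n-1$ with $d(k)\ge k$. Write $X=(x,t)\in\R^3\times\R$. We shall construct a solution in $B_1\subset\R^4$ of a uniformly elliptic equation
\begin{equation}\label{ex}
G(x,D_x^2u)+a(X)u_{tt}=0,
\end{equation}
with $G(x,N)$ independent of $x$ for $N\in\Sy(2)$, such that $u(re_3)-u(0)\ge r^\gamma/2$ for some $\gamma<1$. This suffices: use $x_1,x_2,x_k,x_n$ as the four variables, and add the Laplacian in the others.

\smallskip
\textit{Step 1: the profile.} Let
$$
u_0=(x_3^2+t^2-x_1^2-x_2^2)\,\varrho,\qquad\varrho=|X|^{\gamma-2}.
$$
For $\gamma=1$ this is the known example recalled in \cite{HNY}. On the unit sphere it satisfies $(\partial_{33}+\partial_{tt})u_0=6\theta^2-11\theta+6>0$, where $\theta=x_3^2+t^2$. Fix $\gamma<1$ so close to $1$ that this sum remains positive. On the $t$-axis, $\partial_{tt}u_0<0$. Moreover, $D^2u_0[\omega]\le-\gamma\varrho$ whenever $\omega\in\R^3$ is a unit vector orthogonal to $e_3$ and to $x$.

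Fill $\R^3\setminus\{0\}$, up to a null set, by a locally finite family of disjoint open cubes $U$, each small compared with the norm of its center $x_U$. By continuity and homogeneity, there are $c,\epsilon_0>0$ and unit vectors $\omega_U\perp e_3$ such that every $h$ with $\|D^2h-D^2u_0\|\le\epsilon_0\varrho$ satisfies
\begin{equation}\label{prof}
\begin{gathered}
\|D^2h\|\le\varrho/c,\qquad\max\{h_{33},h_{tt}\}\ge c\varrho,\\
h_{tt}\le-c\varrho\ \text{ if }|t|\ge|x|/c,\qquad D^2h[\omega_U]\le-c\varrho\ \text{ if }x\in U.
\end{gathered}
\end{equation}

Put $m_U=|x_U|^{\gamma-2}$. We make three choices, in order, with constants independent of $U$ and $h$. In each of them $x\in U$.

First, choose $c_1>0$ small and $C_1$ large so that
$$
\tilde A_U:=m_U\big(C_1I-(C_1+2c_1)\,\omega_U\otimes\omega_U\big)\ge D_x^2h+c_1m_UI\qquad\text{if }|t|\le|x|/c.
$$
Put $s_U=c_1m_U$. Second, choose $R\ge2/c$ so that $\|D^2h\|\le s_U/2$ if $|t|\ge R|x|/2$. Third, choose $c_2>0$ small and $C_2$ large so that
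$$
A_U:=m_U\big((C_2+c_2)\,e_3\otimes e_3-C_2I\big)\le D_x^2h-c_2m_UI
$$
whenever $|t|\le2R|x|$ and $h_{33}\ge c\varrho$. The pairs $(A_U,\tilde A_U)$ are $H$-admissible at level $s_U$, with a single $H$.

Let $\phi=(R^2|x|^2-t^2)\varrho$ and $\phi_0=2R^2|X|^\gamma$. Fix $\epsilon\le1/(4R^2)$ so small that the four functions $u_0\pm\epsilon\phi_0$ and $u_0\pm\epsilon(\phi_0-\phi)$ satisfy \eqref{prof} and the three bounds above.

Apply Lemma \ref{stair} in each cube. This gives functions $\chi,\tilde\chi$ on $\R^3$ with $|\chi|,|\tilde\chi|\le\epsilon'|x|^\gamma$, where $\epsilon'$ is as small as we wish. Define
$$
\underline u=u_0-\epsilon\phi_0+\max\{0,\epsilon\phi+\chi\},\qquad
\overline u=u_0+\epsilon\phi_0+\min\{0,-\epsilon\phi+\tilde\chi\}.
$$
For small $\epsilon'$ and $X\ne0$, we have
\begin{equation}\label{pinch}
u_0-\tfrac12|X|^\gamma\le\underline u<u_0<\overline u\le u_0+\tfrac12|X|^\gamma.
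\end{equation}
In addition, the branches containing $\chi$ or $\tilde\chi$ are active only where $|t|<2R|x|$, and the other two only where $|t|>R|x|/2$.

\smallskip
\textit{Step 2: the operator.} Let $\mathcal P^\pm$ be the Pucci operators on $\Sy(3)$ with constants $1$ and $4H'+6$. Put $G^+(M)=\mathcal P^-(M)+K_1M_{33}$. For $K_1$ large, every $H'$-admissible pair satisfies
\begin{equation}\label{adm}
G^+(A)\ge0\ge\mathcal P^-(\tilde A),
\end{equation}
and $G^+(D_x^2h)\ge c\varrho$ wherever $h_{33}\ge c\varrho$.

Let $\Omega\subset\R^3$ be the union of the terminal pieces, an open set of full measure. On a piece in $U$, write $A(x)=A_U+D^2\chi$ and $\tilde A(x)=\tilde A_U+D^2\tilde\chi$, and define
$$
G(x,M)=\min\big\{G^+(M),\ \mathcal P^+(M-\tilde A(x))\big\}.
$$
Off $\Omega$, put $G=G^+$. This operator is uniformly elliptic.

By \eqref{adm}, $\mathcal P^+(M-\tilde A(x))\ge\mathcal P^-(M)$. Hence $G(x,N)=\mathcal P^-(N)$ for $N\in\Sy(2)$, as required. The definition of a terminal pair and the choice of the constant $4H'+6$ give
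\begin{equation}\label{G}
\begin{gathered}
G(x,A(x))\ge0\ge G(x,\tilde A(x)),\\
G(x,M)\ge\min\{G^+(M),s_U\}\quad\text{if }\|M\|\le s_U/2.
\end{gathered}
\end{equation}

\smallskip
\textit{Step 3: sub- and supersolutions.} Put
$$
\Gamma^+(\sigma)=\max\{K\sigma,\sigma/K\},\qquad\Gamma^-(\sigma)=\min\{K\sigma,\sigma/K\},
$$
and $F^\pm[u]=G(x,D_x^2u)+\Gamma^\pm(u_{tt})$. We claim that, for $K$ large, $F^+[\underline u]\ge0\ge F^-[\overline u]$ in $\Omega\times\R$ in the viscosity sense. It suffices to check each branch where it can be active. In each case $h$ denotes the relevant smooth function from Step 1.

\begin{itemize}
\item \textit{The branch $h+\chi$ of $\underline u$.} Here $\varrho$ is comparable to $m_U$. By \eqref{G} and ellipticity, $G(x,D_x^2h+D^2\chi)\ge c_2m_U$ if $h_{33}\ge c\varrho$. Otherwise this term is at least $-Cm_U$, and $h_{tt}\ge c\varrho$.

\item \textit{The branch $h$ of $\underline u$.} Here $h_{33}\ge c\varrho$ by \eqref{prof}, and $\|D^2h\|\le s_U/2$. So \eqref{G} gives $G(x,D_x^2h)\ge c\varrho$.

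\item \textit{The branch $h+\tilde\chi$ of $\overline u$.} Again $\varrho$ is comparable to $m_U$. We have $G(x,D_x^2h+D^2\tilde\chi)\le-c_1m_U$ if $|t|\le|x|/c$. Otherwise this term is at most $Cm_U$, and $h_{tt}\le-c\varrho$.

\item \textit{The branch $h$ of $\overline u$.} Here $G(x,D_x^2h)\le C\varrho$ and $h_{tt}\le-c\varrho$.
\end{itemize}
Since $|h_{tt}|\le\varrho/c$, a large $K$ gives the required sign in all four cases.

The same computation works with $\chi_m,\tilde\chi_m$ in place of $\chi,\tilde\chi$, if $G$ is replaced by $G^+$ for $\underline u$ and by $\mathcal P^-$ for $\overline u$. This uses Lemma \ref{stair}(a) and \eqref{adm}. The resulting inequalities hold almost everywhere for locally $C^{1,1}$ functions, hence in the viscosity sense, and they pass to the limit. At the origin, \eqref{pinch} shows that no $C^2$ function touches $\underline u$ from above or $\overline u$ from below. So, for suitable $\lambda,\Lambda$,
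\begin{equation}\label{glob}
\M^+(D^2\underline u)\ge0\ge\M^-(D^2\overline u)\quad\text{in all of }\R^4.
\end{equation}

\smallskip
\textit{Step 4: the solution.} Take $\zeta_j\in C_c^\infty(\Omega)$ with $0\le\zeta_j\le1$, eventually equal to $1$ on each compact subset of $\Omega$. Put
$$
F_j[u]=\zeta_j\big(G(x,D_x^2u)+u_{tt}\big)+(1-\zeta_j)\Delta u.
$$
Since $G$ is independent of $x$ on each piece, $F_j$ has Lipschitz coefficients. The comparison principle and Perron's method \cite{IL} give a continuous solution $u_j$ of the double obstacle problem in $B_1$ with boundary values $u_0$. That is, $\underline u\le u_j\le\overline u$, with $F_j[u_j]\ge0$ in $\{u_j>\underline u\}$ and $F_j[u_j]\le0$ in $\{u_j<\overline u\}$.

A test function touching $u_j$ from above at a point where $u_j=\underline u$ also touches $\underline u$ from above. The analogous statement holds for $\overline u$. Hence $u_j\in S$, by \eqref{glob}. Also $F^+[u_j]\ge0\ge F^-[u_j]$ in the interior of $\{\zeta_j=1\}$.

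A subsequence therefore converges to some $u\in S$ with $\underline u\le u\le\overline u$ and $F^+[u]\ge0\ge F^-[u]$ in $B_1\cap(\Omega\times\R)$. By (C), equation \eqref{ex} holds almost everywhere for a measurable $a$ with $1/K\le a\le K$. By \eqref{pinch}, $u(0)=0$ and $u(re_3)\ge r^\gamma/2$.

It remains to check that $u$, viewed as a function on $\R^n$, is a viscosity solution for the resulting operator $F$. Suppose that $\varphi\in W^{2,n}_{\rm loc}$ and that $F(X,D^2\varphi)\le-\sigma<0$ a.e. near a local maximum of $u-\varphi$, which we may assume strict. Since $u\in S$, we have $\M^+(D^2(u-\varphi))\ge-\M^+(D^2\varphi)\in L^n_{\rm loc}$. By the Alexandrov--Bakelman--Pucci estimate \cite{CCKS}, the upper contact set of $u-\varphi$ has positive measure. At almost every point of this set $D^2u\le D^2\varphi$, so $0=F(X,D^2u)\le-\sigma$, which is absurd. The supersolution property is proved in the same way.
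\end{proof}

\begin{remark}
The solution just constructed cannot be a strong one. In fact, the estimates of Theorem \ref{main} hold for solutions $u\in W^{2,p}_{\rm loc}$ whenever $F(X,N)$ depends only on $x_1,\dots,x_k$ for $N\in\Sy(k)$, $2\le k\le n-1$.

To see this, it suffices to prove Lemma \ref{double} for $v=w=u$, where $u$ is a limit of such solutions $u_j$ with $f_j\to0$ in $L^p$. After mollification on a smaller ball, the $u_j$ are smooth and the new $f_j$ are bounded and still tend to zero. Take $\psi_j\in W^{2,2n}_{\rm loc}$ from (A) with $g=|f_j|$, and put $v_j=u_j-\psi_j$ and $w_j=u_j+\psi_j$. Then $F_j(X,D^2v_j)\ge0\ge F_j(X,D^2w_j)$ a.e.

The points $(x,y)$ and $(x,z)$ share $k$ coordinates, so the corresponding Hessians satisfy \eqref{gap}, with $0$ in place of $1$, for every $N\in\Sy(k)$. By Lemma \ref{alg} and homogeneity, the Hessian of $v_j(x,y)-w_j(x,z)$ satisfies \eqref{H} almost everywhere. Bony's maximum principle gives the corresponding Pucci inequality in the viscosity sense, and it passes to the limit.
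\end{remark}

\end{document}
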